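\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\title[The second cohomology via the singular locus]{The second integral cohomology of moduli spaces of sheaves via their singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perego and Rapagnetta proved that the second integral cohomology of a singular moduli space $M_v$ of sheaves on a K3 surface is Hodge isometric to $v^{\perp}$, and that the same holds for the Albanese fiber $K_v$ when the surface is Abelian. We give a short proof. Tautological classes descend to $M_v$ because they vanish on the classifying spaces of the stabilizers. The Local Torelli Theorem then shows that the second cohomology embeds in that of a smooth variety mapping to the singular locus: a moduli space with primitive Mukai vector in the K3 case, and an Abelian fourfold in the Abelian case.
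\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The deformations of an irreducible symplectic manifold are governed by its second integral cohomology, with its Hodge structure and its Beauville form \cite{B}. For smooth moduli spaces of sheaves on K3 and Abelian surfaces, these data were determined by O'Grady \cite{OG} and Yoshioka \cite{Y1}, \cite{Y2}.

The theory extends to \textit{irreducible symplectic varieties} \cite{GKP}. These are the normal projective varieties with canonical singularities that carry a symplectic form whose pull-back generates the algebra of reflexive forms on every finite quasi-\'etale cover. Their second cohomology again has a pure Hodge structure and a quadratic form, and they satisfy a Local Torelli Theorem (Namikawa \cite{Na}, Bakker and Lehn \cite{BL}). Moduli spaces of sheaves with non-primitive Mukai vector provide singular examples \cite{PR23}, whose second cohomology was computed by Perego and Rapagnetta in \cite{PR}. The purpose of this paper is to give a simpler proof of their theorem.

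\subsection{Notation and main results of the paper}

Let $S$ be a complex projective K3 surface or an Abelian surface. For an element $\alpha=(\alpha_0,\alpha_1,\alpha_2)$ of $\widetilde H(S,\Z):=H^{2*}(S,\Z)$ put $\alpha^{\vee}:=(\alpha_0,-\alpha_1,\alpha_2)$. The Mukai pairing $(\alpha,\beta):=-\int_S\alpha^{\vee}\beta$ is unimodular, of signature $(4,20)$ or $(4,4)$. We give $\widetilde H(S,\Z)$ the weight-two Hodge structure whose $(2,0)$-part is $H^{2,0}(S)$. A sheaf $E$ has Mukai vector $v(E):=\ch(E)\sqrt{\td(S)}$.

\begin{defn}
Let $m,k\geq 1$. An \textit{$(m,k)$-triple} $(S,v,H)$ is given by a Mukai vector $v=mw$, with $w$ primitive and $w^2=2k$, and a primitive $v$-generic polarization $H$ (see section 2.1). When $w_0=0$ and $S$ has Picard rank at least 2, one also requires $w_2\neq0$.
\end{defn}

Let $M_v$ be the moduli space of $H$-semistable sheaves with Mukai vector $v$. For $S$ Abelian, let $K_v$ be a fiber of the Albanese morphism of $M_v$. In section 4 we construct the Mukai morphism $\lambda_v:v^{\perp}\to H^2(M_v,\Z)$, and we write $\lambda_v^0$ for its composition with the restriction to $K_v$. We prove the following, which is Theorem 1.6 of \cite{PR}.

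\begin{thm}\label{thm:main}
Let $(S,v,H)$ be an $(m,k)$-triple.
\begin{enumerate}
\item For $S$ a K3 surface, $\lambda_v:v^{\perp}\to H^2(M_v,\Z)$ is bijective and a Hodge isometry. In particular $b_2(M_v)=23$.
\item For $S$ Abelian and $(m,k)\neq(1,1),(1,2)$, $\lambda^0_v:v^{\perp}\to H^2(K_v,\Z)$ is bijective and a Hodge isometry. In particular $b_2(K_v)=7$.
\end{enumerate}
\end{thm}

The case $m=1$ is the theorem of O'Grady and Yoshioka, which we quote, as \cite{PR} does. For $m\geq2$, the proof in \cite{PR} has three parts. Integral classes are extended from the stable locus by means of local factoriality, Brauer groups and a codimension estimate in the Quot-scheme. The second Betti number is computed by deforming to a Lagrangian fibration and comparing two relative Jacobians. The isometry is obtained by induction on $m$, using the structure of the subalgebra generated by $H^2$ and the case $(m,k)=(2,1)$ settled in \cite{PR13}. The later extension to Kuznetsov components \cite{Sa} proceeds by reduction to \cite{PR}.

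We replace the first part by a Leray spectral sequence (Lemma \ref{lem:descent}), which defines $\lambda_v$ on all of $M_v$ at once. We replace the other two by one general statement (Proposition \ref{prop:factor}): if a product $Y\times Y'$ maps finitely onto a component of the singular locus of an irreducible symplectic variety $X$, and one factor has $b_1=0$, then $H^2(X)$ embeds in $H^2(Y)$ and satisfies a Fujiki relation there.

For K3 surfaces we take $Y=M_w$, and the theorem follows in a few lines. For Abelian surfaces we take $Y=S\times\widehat S$, and the bound $b_2\leq7$ becomes a fact about $8\times8$ matrices. There is no induction, and all $(m,k)$ with $m\geq2$ are treated together, including $(2,1)$. The Fujiki constants, which are the subject of a separate theorem of \cite{PR}, are not discussed here.

Several ingredients have antecedents. Comparing $\lambda_v$ with $\lambda_w$ through direct sums, and detecting the form by its isotropic cone, are ideas from \cite{PR}. Lemma \ref{lem:descent} is a topological form of Kempf's descent criterion \cite{DN}. Proposition \ref{prop:factor} adapts the usual proof of the Fujiki relations (\cite{F}, and Proposition 5.20 of \cite{BL}). The persistence of singular strata under locally trivial deformations was used in \cite{OPR} and \cite{Bu} to compute monodromy groups, with Theorem \ref{thm:main} as an input, and in \cite{FF} to study Abelian fourfolds. Clifford modules were attached to tori in hyperk\"ahler manifolds by Soldatenkov and Verbitsky \cite{SV}. Their dimension count would give $b_2\leq8$ here, and Lemma \ref{lem:clifford} adds one step to it. The Clifford action on the cohomology of an Abelian surface, which we use in section 6, is central to Markman's work \cite{Ma}.

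\section{Moduli spaces associated with $(m,k)$-triples}

This section collects the known facts that we need. From now on $(S,v,H)$ is an $(m,k)$-triple with $v=mw$, and $u$ denotes one of the vectors $pw$ with $1\leq p\leq m$. Thus $u^{\perp}=v^{\perp}$.

\subsection{Generic polarizations}

One calls $H$ \textit{$v$-generic} if it is orthogonal to no element of the following set $W_v\subset NS(S)$ (section 2.1 of \cite{PR23}). If $v_0>0$, then $W_v$ consists of the classes $D$ with $-|v|\leq D^2<0$, where $|v|:=v_0^2v^2/4+v_0^{2+2\epsilon}/2$, with $\epsilon=1$ for K3 surfaces and $\epsilon=0$ for Abelian surfaces. If $v_0=0$, then $W_v$ consists of the nonzero classes $v_2'v_1-v_2v_1'$, where $v'$ is the Mukai vector of a subsheaf of a pure sheaf with Mukai vector $v$.

As observed in \cite{PR}, $H$ is also $u$-generic. In the first case this is because $|u|\leq|v|$. In the second, adding to the ambient sheaf a pure summand with Mukai vector $v-u$ shows that $\frac mpW_u\subset W_v$.

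\subsection{Results on moduli spaces}

Suppose first that $S$ is Abelian. The group $A:=S\times\widehat S$ acts on $M_u$: the element $t=(s,L)$ sends $E$ to the sheaf $t\cdot E$ obtained by translating by $s$ and tensoring with $L$. Fix $F\in M_w$ and let $\cP$ be the Poincar\'e bundle. The Albanese morphism of $M_u$ is
$$a_u:M_u\to B:=S\times\widehat S,\qquad a_u(E)=\Big(\det p_{\widehat S!}\big(p_S^*\xi\otimes(\cP-\mathcal O)\big),\ \det\xi\Big),$$
where $\xi=[E]-p[F]$ in $K$-theory. With this choice of base points, $a_{u+u'}(E\oplus E')=a_u(E)+a_{u'}(E')$. We put $K_u:=a_u^{-1}(0)$.

To treat both kinds of surface together, we write $X_u:=M_u$ if $S$ is K3 and $X_u:=K_u$ if $S$ is Abelian.

\begin{thm}\label{thm:known}
The following hold.
\begin{enumerate}
\item {\rm(\cite{KLS}; sections 1.1 and 2.1 of \cite{PR23}.)} $M_u$ is an irreducible normal projective variety of dimension $u^2+2$, and its singular locus is the strictly semistable locus. The stable summands of a polystable sheaf in $M_u$ have Mukai vectors in $\Z w$.
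\item {\rm(Section 4.1 of \cite{Y2}; sections 1.1 and 2.2 of \cite{PR23}.)} If $S$ is Abelian, there is an isogeny $\varphi_u:A\to B$ with $a_u(t\cdot E)=a_u(E)+\varphi_u(t)$. So $a_u$ is an \'etale locally trivial fibration. Its fiber $K_u$ is irreducible and normal, and $\Sing K_u=K_u\cap\Sing M_u$.
\item {\rm(\cite{PR23}; Corollary 13.3 of \cite{GGK}.)} $X_u$ is simply connected, and it is either a point or an irreducible symplectic variety.
\item {\rm(\cite{OG}, \cite{Y1}, \cite{Y2}, \cite{Y3}.)} Theorem \ref{thm:main} holds for $m=1$.
\end{enumerate}
\end{thm}

By (3), the group $H^2(X_u,\Z)$ is free. Applying (2) to $F^{\oplus p}$ gives $\varphi_{pw}=p\varphi_w$. Since $A$ is connected and permutes the fibers of $a_v$ transitively, the choice of the fiber $K_v$ does not affect Theorem \ref{thm:main}.

\begin{lem}\label{lem:sing}
If $m\geq2$, the direct sum morphism $\sigma:M_w\times M_{(m-1)w}\to M_v$ is finite, and its image is an irreducible component of $\Sing M_v$ of maximal dimension.
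\end{lem}

\begin{proof}
A polystable sheaf has finitely many direct summands up to isomorphism, so all direct sum morphisms are finite. By Theorem \ref{thm:known}(1), $\Sing M_v$ is the union of the images of $M_{pw}\times M_{(m-p)w}$ for $0<p<m$. Their dimensions are $2k(p^2+(m-p)^2)+4$, and this is maximal for $p=1$.
\end{proof}

\subsection{The structure of the second cohomology}

We use the following general results, from sections 4 and 5 of \cite{BL}.

\begin{thm}\label{thm:torelli}
Let $X$ be an irreducible symplectic variety of dimension $2n$.
\begin{enumerate}
\item $H^2(X,\Z)$ has a pure Hodge structure with $h^{2,0}=1$. It carries a symmetric bilinear form $b_X$ of signature $(3,b_2(X)-3)$ such that $\int_X\alpha^{2n}=C_Xb_X(\alpha)^n$ for a constant $C_X>0$. Here $b_X(\alpha):=b_X(\alpha,\alpha)$.
\item Let $Q_X\subset H^2(X,\C)$ be the cone $b_X(\alpha)=0$. There is a locally trivial deformation $\mathscr X\to\Delta$ of $X$ over a polydisc, with compact K\"ahler fibers $X_\tau$, such that the lines $H^{2,0}(X_\tau)\subset H^2(X_\tau,\C)=H^2(X,\C)$ fill an open subset of $\mathbb P(Q_X)$.
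\end{enumerate}
\end{thm}

As usual, $b_X$ is normalized to be integral and indivisible. Its rank is at least 3, so $b_X(\alpha)$ is an irreducible polynomial. We write $b_v:=b_{X_v}$. (For $(m,k)=(2,1)$ this normalization agrees with the one induced by the symplectic resolution, by \cite{PR13}.)

\begin{lem}\label{lem:cone}
Let $\lambda:v^{\perp}\to H^2(X_v,\Z)$ be a group isomorphism. If $b_v(\lambda(\alpha))=0$ for every isotropic $\alpha\in v^{\perp}\otimes\C$, then $\lambda$ is an isometry.
\end{lem}

\begin{proof}
The Mukai form on $v^\perp$ is an irreducible polynomial, so $\lambda^*b_v$ is a multiple of it. It is also indivisible, since the discriminant group of $v^{\perp}$ is cyclic. Hence the factor is $\pm1$. Both forms have signature $(3,20)$, or both have signature $(3,4)$, so the factor is $1$.
\end{proof}

\section{Cohomological properties of the singular locus}

In this section $X$ is any irreducible symplectic variety. We show that a component of $\Sing X$, and even a factor of such a component, determines the form $b_X$ up to a scalar.

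\begin{lem}\label{lem:nilp}
Let $Z$ be a smooth connected projective variety, and let $f:Z\to X$ be a morphism whose image is an irreducible component $\Sigma$ of $\Sing X$. Then $(f^*\alpha)^j=0$ whenever $\alpha\in Q_X$ and $2j>\dim\Sigma$.
\end{lem}

\begin{proof}
Take $\mathscr X\to\Delta$ as in Theorem \ref{thm:torelli}, shrinking $\Delta$ when needed. Locally on $\mathscr X$, the reduced singular locus of $\mathscr X$ is the product of $\Sing X$ with $\Delta$. Normalize it, and apply a resolution functor that commutes with smooth morphisms (Theorem 3.45 of \cite{Ko}). The result is smooth and proper over $\Delta$. One of its connected components is a family of manifolds $\widetilde\Sigma_\tau\to X_\tau$ in which $\widetilde\Sigma_0$ is a projective resolution of $\Sigma$. For small $\tau$ the manifold $\widetilde\Sigma_\tau$ is K\"ahler.

Parallel transport identifies all the pull-backs $H^2(X_\tau,\C)\to H^2(\widetilde\Sigma_\tau,\C)$ with each other, and each of them is a morphism of Hodge structures. A class $\alpha\in H^{2,0}(X_\tau)$ therefore pulls back to a class of type $(2,0)$, whose $j$-th power is zero if $2j>\dim\Sigma$. Such classes $\alpha$ are Zariski dense in $Q_X$. So $\alpha^j$ pulls back to zero on $\widetilde\Sigma_0$ for all $\alpha\in Q_X$.

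Finally, $f$ lifts to $\widetilde\Sigma_0$ on a smooth projective birational model $Z'\to Z$, and $H^*(Z,\C)\to H^*(Z',\C)$ is injective.
\end{proof}

\begin{prop}\label{prop:factor}
Let $Y$ and $Y'$ be irreducible projective varieties, with $Y$ smooth of dimension $2e>0$, and suppose that $b_1(Y)=0$ or $b_1(Y')=0$. Let $f:Y\times Y'\to X$ be a finite morphism whose image is an irreducible component of $\Sing X$. Let $g:Y\to X$ be the restriction of $f$ to a slice $Y\times\{y'\}$. Then:
\begin{enumerate}
\item $(g^*\alpha)^{e+1}=0$ for all $\alpha\in Q_X$;
\item there is $c\neq0$ such that $\int_Y(g^*\alpha)^{2e}=c\,b_X(\alpha)^e$ for all $\alpha\in H^2(X,\C)$;
\item $g^*:H^2(X,\C)\to H^2(Y,\C)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_1:=Y$, let $Y_2$ be a projective resolution of $Y'$, and put $d_i:=\dim Y_i$. By the K\"unneth formula on $Y\times Y'$, the pull-back of $\alpha\in H^2(X,\C)$ to $Y_1\times Y_2$ is $\alpha_1+\alpha_2$, where $\alpha_i$ comes from $Y_i$ and $\alpha_1=g^*\alpha$. The polynomials
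$$P_i(\alpha):=\int_{Y_i}\alpha_i^{d_i}$$
are homogeneous of degree $d_i$. They are nonzero, because $\int(\alpha_1+\alpha_2)^{d_1+d_2}>0$ when $\alpha$ is ample. Let $n_i\geq0$ be the largest integer such that $\alpha_i^{n_i}\neq0$ for some $\alpha\in Q_X$.

For $\alpha\in Q_X$ and any $\beta$, the binomial formula shows that $P_i(\alpha+t\beta)$ is divisible by $t^{d_i-n_i}$. Thus $P_i$ vanishes to order at least $d_i-n_i$ along $Q_X$, that is,
\begin{equation}\label{eq:div}
b_X^{\,d_i-n_i}\ \text{ divides }\ P_i.
\end{equation}
Comparing degrees gives $2n_i\geq d_i$.

Since $Q_X$ is irreducible, a general $\alpha\in Q_X$ satisfies both $\alpha_1^{n_1}\neq0$ and $\alpha_2^{n_2}\neq0$. Then $(\alpha_1+\alpha_2)^{n_1+n_2}\neq0$ by the K\"unneth formula, and Lemma \ref{lem:nilp} gives $2(n_1+n_2)\leq d_1+d_2$.

Hence $2n_i=d_i$ for $i=1,2$. The equality $n_1=e$ gives (1), and (2) follows from (\ref{eq:div}). If $g^*\beta=0$, then by (2) the polynomial $t\mapsto b_X(\alpha+t\beta)$ is constant for every $\alpha$. So $b_X(\alpha,\beta)=0$ for every $\alpha$, and $\beta=0$.
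\end{proof}

\section{The morphism $\lambda_v$}

We now define $\lambda_u$ by descent from equivariant cohomology, and show that it is additive with respect to direct sums.

\subsection{The construction of $\lambda_v$}

\begin{lem}\label{lem:descent}
Let a connected reductive group $G$ act on a complex algebraic scheme $R$ with good quotient $q:R\to M$. Suppose that the stabilizer $G_x$ is connected whenever the orbit $Gx$ is closed. Then the sequence
$$0\to H^2(M,\Z)\to H^2_G(R,\Z)\to\prod_{Gx\ \mathrm{closed}}H^2(BG_x,\Z)$$
is exact.
\end{lem}

\begin{proof}
Let $K\subset G$ be a maximal compact subgroup, and let $\mathbb E$ be a compact, highly connected manifold with a free $K$-action. Then $(R\times\mathbb E)/K$ computes $H^i_G(R,\Z)$ for $i\leq2$. Let $\rho:(R\times\mathbb E)/K\to M$ be the natural map. We claim that if $Gx$ is closed and $i\leq2$, restriction to $Gx$ identifies the stalk of $R^i\rho_*\Z$ at $q(x)$ with $H^i(BG_x,\Z)$.

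The claim is local on $M$, so we may take $R$ affine. By Kempf--Ness \cite{KN}, Neeman \cite{Ne} and Schwarz \cite{Sc}, there is a closed $K$-stable subset $C\subset R$ with the following properties:
\begin{itemize}
\item $C/K\to M$ is a homeomorphism;
\item for $x\in C$ the orbit $Gx$ is closed, and $K_x$ is a maximal compact subgroup of $G_x$;
\item $R$ has a $K$-equivariant deformation retraction onto $C$ that preserves the fibers of $q$.
\end{itemize}
We may thus replace $R$ by $C$. Then $\rho$ is proper with fibers $\mathbb E/K_x$, and the claim follows by proper base change.

Each $BG_x$ is simply connected, so $\rho_*\Z=\Z$ and $R^1\rho_*\Z=0$. The Leray spectral sequence gives an exact sequence
$$0\to H^2(M,\Z)\to H^2_G(R,\Z)\to H^0(M,R^2\rho_*\Z),$$
and a section of a sheaf is zero if and only if all its germs are.
\end{proof}

The Mukai vector identifies $K^0_{top}(S)$ with $\widetilde H(S,\Z)$; let $E_\alpha$ correspond to $\alpha$. A flat family $\cF$ of sheaves on $S$ parameterized by $Y$ has a finite locally free resolution (Proposition 2.1.10 of \cite{HL}), and hence a class in $K^0_{top}(S\times Y)$. Following \cite{PR}, put
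$$\mu_\cF(\alpha):=c_1\big(p_{Y!}(p_S^*E_\alpha^{\vee}\otimes[\cF])\big)\in H^2(Y,\Z).$$
This is additive in $\cF$ and compatible with base change. If the sheaves of the family have Mukai vector $v'$ and $\cW$ is a vector bundle on $Y$, the projection formula and Riemann--Roch give
\begin{align}
\mu_{\cF\otimes p_Y^*\cW}(\alpha)&=\rk(\cW)\,\mu_\cF(\alpha)-(\alpha,v')\,c_1(\cW),\label{eq:twist}\\
\mu_\cF(\alpha)&=\big[p_{Y*}\big(p_S^*(\alpha^{\vee}\sqrt{\td(S)})\ch(\cF)\big)\big]_2\quad\text{in }H^2(Y,\Q).\label{eq:grr}
\end{align}

\begin{prop}\label{prop:lambda}
There is a unique morphism $\lambda_u:v^{\perp}\to H^2(M_u,\Z)$ with the following property. For every flat family $\cF$ of semistable sheaves with Mukai vector $u$, with modular map $f:Y\to M_u$, one has $f^*\circ\lambda_u=\mu_\cF$ on $v^{\perp}$.
\end{prop}

\begin{proof}
Write $M_u$ as the good quotient of an open subset $R_u$ of a Quot-scheme by $G=GL(N)$, and let $\cQ$ be the universal quotient, which is $G$-equivariant. Closed orbits correspond to polystable sheaves $E=\bigoplus E_i\otimes W_i$, where the $E_i$ are stable and pairwise non-isomorphic. The stabilizer is $\mathrm{Aut}(E)=\prod GL(W_i)$, which is connected (section 4.3 of \cite{HL}).

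Let $U$ be the variety of $N\times n$ matrices of rank $N$, with $n\gg0$, and put $Y_u:=(R_u\times U)/G$. Then $H^2(Y_u,\Z)=H^2_G(R_u,\Z)$, and $\cQ$ descends to a family $\cQ_u$ on $Y_u$. The closed orbit of $E$ gives a subvariety $U/\mathrm{Aut}(E)\subset Y_u$ approximating $B\mathrm{Aut}(E)$. On it the family is $\bigoplus E_i\boxtimes\cW_i$, where $\cW_i$ is the vector bundle associated with $W_i$.

Let $\alpha\in v^{\perp}$. By (\ref{eq:twist}), the restriction of $\mu_{\cQ_u}(\alpha)$ to this subvariety is $-\sum(\alpha,v(E_i))\,c_1(\cW_i)$. This is zero because $v(E_i)\in\Z w$. By Lemma \ref{lem:descent}, $\mu_{\cQ_u}(\alpha)$ is the pull-back of a unique class $\lambda_u(\alpha)\in H^2(M_u,\Z)$.

Now let $\cF$ be any family. The frame bundle $P\to Y$ of $p_{Y*}\cF(lH)$, with $l$ the twist used to construct $R_u$, has an equivariant map to $R_u$. On $(P\times U)/G$ the pull-backs of $\cF$ and $\cQ_u$ agree. So $\mu_\cF(\alpha)$ and $f^*\lambda_u(\alpha)$ have the same image in $H^2((P\times U)/G,\Z)=H^2(Y,\Z)$.
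\end{proof}

\begin{oss}
Taking for $\cF$ the restriction of $\cQ$ to the stable points shows that $\lambda_v$ restricts to the usual Mukai morphism on the stable locus. In \cite{PR}, the morphisms $\lambda_v$ and $\lambda^0_v$ are defined as the unique extensions of this restriction, so they coincide with ours.

The uniqueness is easy to check. Let $d=\dim X_v$, and suppose that $\beta\in H^2(X_v,\Z)$ vanishes on the smooth locus. Then $\beta\cap[X_v]$ comes from $H_{2d-2}(\Sing X_v,\Z)=0$. So $\int\beta\alpha^{d-1}=0$ for all $\alpha$, and $\beta=0$ by Theorem \ref{thm:torelli}(1).
\end{oss}

\subsection{Relation between $\lambda_v$ and $\lambda_w$}

\begin{lem}\label{lem:add}
Let $u=pw$ and $u'=p'w$, with $p,p'\geq1$ and $p+p'\leq m$. For $\alpha\in v^\perp$, the pull-back of $\lambda_{u+u'}(\alpha)$ under the direct sum morphism $M_u\times M_{u'}\to M_{u+u'}$ is $\pi_1^*\lambda_u(\alpha)+\pi_2^*\lambda_{u'}(\alpha)$.
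\end{lem}

\begin{proof}
By Lemma \ref{lem:descent} applied to $R_u\times R_{u'}$, it suffices to check this on $Y_u\times Y_{u'}$. There it is the additivity of $\mu$, by Proposition \ref{prop:lambda}.
\end{proof}

\section{The morphism $\lambda_v$ is a Hodge isometry}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $S$ be a K3 surface. By Theorem \ref{thm:known}(4) we may assume $m\geq2$. Fix $E'\in M_{(m-1)w}$ and consider
$$g:M_w\to M_v,\qquad E\mapsto E\oplus E'.$$
The manifold $M_w$ is simply connected, so by Lemma \ref{lem:sing} we can apply Proposition \ref{prop:factor} to $\sigma$. Hence $g^*:H^2(M_v,\Z)\to H^2(M_w,\Z)$ is injective.

By Lemma \ref{lem:add} we have $g^*\circ\lambda_v=\lambda_w$, which is a bijective Hodge isometry. So $g^*$ is bijective. Since $g^*$ is a morphism of Hodge structures, $\lambda_v=(g^*)^{-1}\circ\lambda_w$ is an isomorphism of integral Hodge structures.

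Finally, Proposition \ref{prop:factor}(2) and the Fujiki relation on $M_w$ give
$$c\,b_v(\lambda_v(\alpha))^{k+1}=\int_{M_w}\lambda_w(\alpha)^{2k+2}=C_{M_w}(\alpha,\alpha)^{k+1}$$
with $c\neq0$. By Lemma \ref{lem:cone}, $\lambda_v$ is an isometry.
\end{proof}

\section{The morphism $\lambda^0_v$ is a Hodge isometry}

Let $S$ be Abelian and $m\geq2$. The variety $K_w$ is a point for $k=1$ and a K3 surface for $k=2$, so it cannot play the role that $M_w$ played above. We use the group $A$ instead, for all $k$.

\subsection{The action of $S\times\widehat S$}

Put $V:=H_1(A,\Z)=H_1(S,\Z)\oplus H^1(S,\Z)$. An element $x=(z,\eta)\in V$ acts on $H^*(S,\Z)=\bigwedge H^1(S,\Z)$ by
$$\gamma(x):=\iota_z+\eta\wedge,$$
where $\iota_z$ is contraction. For $c\in H_1(M_w,\Z)$, let $x\cdot c\in H_2(M_w,\Z)$ be the image of $x\times c$ under the action $A\times M_w\to M_w$.

\begin{lem}\label{lem:action}
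There is an isomorphism $\delta:H_1(M_w,\Z)\to H^{\rm odd}(S,\Z)$ such that, for all $\alpha\in v^{\perp}$, $x\in V$ and $c\in H_1(M_w,\Z)$,
$$\langle\lambda_w(\alpha),x\cdot c\rangle=\pm\big(\alpha,\gamma(x)\delta(c)\big).$$
The sign depends only on conventions.
\end{lem}

\begin{proof}
Since $R_w\to M_w$ is a $PGL(N)$-bundle, $c$ lifts to $\tilde c\in H_1(R_w,\Z)$. Let $\delta(c):=\ch(\cQ)/\tilde c\in H^{\rm odd}(S,\Q)$ be the slant product. Choose a basis $e_i$ of $H^1(S,\Z)$, and write $c_1(\cP)=\sum\hat e_i\,e_i$, where $\hat e_i$ is the dual basis of $H^1(\widehat S,\Z)$.

We first compare $\delta$ with $a_{w*}$. A line bundle $\mathcal L$ on $T\times R_w$, with $T$ an Abelian variety, induces the map $\tilde c\mapsto c_1(\mathcal L)/\tilde c$ into $H_1(\mathrm{Pic}^0\,T,\Z)=H^1(T,\Z)$. For $\det\cQ$ this map gives the $H^1$-component of $\delta(c)$. For $\det p_!(\cQ\otimes(\cP-\mathcal O))$ it gives, by Riemann--Roch and up to sign, the image of the $H^3$-component of $\delta(c)$ under the isomorphism
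$$H^3(S,\Z)\to H^1(\widehat S,\Z),\qquad\zeta\mapsto\sum_i\Big(\int_Se_i\zeta\Big)\hat e_i.$$
Thus $\delta$ is $a_{w*}$ followed by an isomorphism $H_1(B,\Z)\simeq H^{\rm odd}(S,\Z)$. The map $a_{w*}$ is bijective because $K_w$ is simply connected.

Now let $\cQ'$ be the family on $A\times R_w$ obtained by letting $A$ act on $\cQ$. Its Chern character is the pull-back of $\ch(\cQ)$ under the addition of $S$, multiplied by $\exp c_1(\cP)$. In degree one along $A$, the addition contributes the contractions and $\exp c_1(\cP)$ contributes the products with the $e_i$. So
$$\ch(\cQ')/(x\times\tilde c)=\pm\gamma(x)\delta(c).$$
The formula follows from Proposition \ref{prop:lambda} and (\ref{eq:grr}), since $\td(S)=1$.
\end{proof}

\begin{prop}\label{prop:sat}
The morphism $\lambda_v^0$ is injective, and its image is saturated.
\end{prop}

\begin{proof}
It suffices to show that if a prime $\ell$ divides $\lambda^0_v(\alpha)$, then it divides $\alpha$. Take $x\in V$ and $c\in H_1(M_w,\Z)$. The fibers of $a_{(m-1)w}$ are connected, so there is $c'\in H_1(M_{(m-1)w},\Z)$ whose image in $H_1(B,\Z)$ is $\varphi_{w*}x$. Consider
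$$\kappa:=\sigma_*\big((x\cdot c)\times[pt]+c\times c'\big)\in H_2(M_v,\Z).$$
Its image in $H_2(B,\Z)=\bigwedge^2H_1(B,\Z)$ is
$$\varphi_{w*}x\wedge a_{w*}c+a_{w*}c\wedge\varphi_{w*}x=0.$$
Since $K_v$ is simply connected, the Serre spectral sequence of $a_v$ shows that
$$H_2(K_v,\Z)\to H_2(M_v,\Z)\to H_2(B,\Z)$$
is exact. So $\kappa$ comes from $K_v$, and $\ell$ divides $\langle\lambda_v(\alpha),\kappa\rangle$.

By Lemma \ref{lem:add}, $\sigma^*\lambda_v(\alpha)$ vanishes on $c\times c'$, and hence $\langle\lambda_v(\alpha),\kappa\rangle=\langle\lambda_w(\alpha),x\cdot c\rangle$. By Lemma \ref{lem:action}, $\ell$ divides $(\alpha,\gamma(x)\zeta)$ for all $x\in V$ and $\zeta\in H^{\rm odd}(S,\Z)$. The classes $\gamma(x)\zeta$ span the unimodular lattice $\widetilde H(S,\Z)$, so $\ell$ divides $\alpha$.
\end{proof}

\subsection{The second Betti number and the isometry}

\begin{lem}\label{lem:clifford}
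Let $\Lambda$ be a complex vector space with a nondegenerate quadratic form $b$. Let $\beta\mapsto\theta_\beta$ be a linear map from $\Lambda$ to the alternating forms on $\C^8$. Suppose that $\theta_\beta$ is nondegenerate when $b(\beta)\neq0$, and has rank at most 4 when $b(\beta)=0$. Then $\dim\Lambda\leq7$.
\end{lem}

\begin{proof}
Otherwise choose orthogonal vectors $\beta_0,\dots,\beta_7$ with $b(\beta_0)=1$ and $b(\beta_i)=-1$ for $i>0$. Define $T_\beta$ by $\theta_\beta(x,y)=\theta_{\beta_0}(T_\beta x,y)$. Both forms are alternating, so $T_\beta$ is self-adjoint with respect to $\theta_{\beta_0}$.

If $\beta\perp\beta_0$ and $b(\beta)=-1$, then the vectors $\beta_0\pm\beta$ are isotropic. So both operators $1\pm T_\beta$ have kernels of dimension at least 4, and $T_\beta^2=1$. Applying this to $\beta_i$ and to $(\beta_i+\beta_j)/\sqrt2$, we see that the $T_i:=T_{\beta_i}$, for $1\leq i\leq7$, are anticommuting involutions.

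The complex Clifford algebra on six generators is the algebra of $8\times8$ matrices, so $T_1,\dots,T_6$ generate $\mathrm{End}(\C^8)$. The product $T:=T_1\cdots T_7$ commutes with each $T_i$. It is therefore a nonzero scalar, and in particular self-adjoint. But its adjoint is $T_7\cdots T_1=(-1)^{21}T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Theorem \ref{thm:known}(4) we may assume $m\geq2$. Consider
$$f:A\times(K_w\times K_{(m-1)w})\to K_v,\qquad(t,E,E')\mapsto(t^{m-1}\cdot E)\oplus(t^{-1}\cdot E').$$
It takes values in $K_v$ because $\varphi_{(m-1)w}=(m-1)\varphi_w$. It is finite, because $\sigma$ is finite and the second summand determines $\varphi_{(m-1)w}(t)$.

The image of $f$ lies in $\Sing K_v$, and by Lemma \ref{lem:sing} it has dimension $\dim\Sing M_v-4$. This is also the dimension of $\Sing K_v$, since $A$ preserves $\Sing M_v$ and permutes the fibers of $a_v$ transitively. So the image is an irreducible component of $\Sing K_v$. As $K_w\times K_{(m-1)w}$ is simply connected, Proposition \ref{prop:factor} applies, with $e=2$, to
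$$g:A\to K_v,\qquad t\mapsto(t^{m-1}\cdot F)\oplus(t^{-1}\cdot F)^{\oplus(m-1)}.$$

\textit{Step 1: bijectivity.} View $H^2(A,\C)$ as the space of alternating forms on $V\otimes\C\simeq\C^8$. By Proposition \ref{prop:factor}(2), $g^*\beta$ is nondegenerate if and only if $b_v(\beta)\neq0$. By Proposition \ref{prop:factor}(1), if $b_v(\beta)=0$ then $(g^*\beta)^3=0$, so $g^*\beta$ has rank at most 4. Lemma \ref{lem:clifford} gives $b_2(K_v)\leq7$. Since $v^{\perp}$ has rank 7, Proposition \ref{prop:sat} shows that $\lambda^0_v$ is bijective.

\textit{Step 2: Hodge structures.} The morphism $g$ is the modular map of a family of sheaves parameterized by $A$. By Proposition \ref{prop:lambda} and (\ref{eq:grr}), $g^*\circ\lambda^0_v$ is a morphism of Hodge structures. Since $g^*$ is an injective morphism of Hodge structures, $\lambda_v^0$ is a morphism of Hodge structures as well.

\textit{Step 3: the isometry.} Let $o:A\to M_w$ be the orbit map of $F$. Multiplication by $n$ acts on $H^2(A,\Z)$ as $n^2$, so Lemma \ref{lem:add} gives $g^*\lambda^0_v(\alpha)=m(m-1)\,o^*\lambda_w(\alpha)$. By Lemma \ref{lem:action}, this is the alternating form
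\begin{equation}\label{eq:form}
(x,y)\mapsto\pm m(m-1)\big(\alpha,\gamma(x)\delta(o_*y)\big).
\end{equation}

Let $\alpha\in v^{\perp}\otimes\C$ be isotropic with $\alpha_0\neq0$. Such classes are dense in the isotropic cone, as $v$ is not a multiple of $(0,0,1)$. We can write $\alpha=\alpha_0\exp(\omega)$ with $\omega\in H^2(S,\C)$. Choose $0\neq z\in H_1(S,\C)$ and put $x:=(z,-\iota_z\omega)$. For every $\zeta\in H^{\rm odd}(S,\C)$ we have
$$\alpha^{\vee}\,\gamma(x)\zeta=\alpha_0\,\iota_z\big(\exp(-\omega)\,\zeta\big),$$
and a contraction has no component of top degree. So $(\alpha,\gamma(x)\zeta)=0$, and the form (\ref{eq:form}) is degenerate. By Step 1, $b_v(\lambda^0_v(\alpha))=0$. Lemma \ref{lem:cone} now shows that $\lambda^0_v$ is an isometry.
\end{proof}

\end{document}
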